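# The type I multiple Hahn formula by adding one weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branquinho, Díaz, Foulquié-Moreno, Mañas and Wolfs found a hypergeometric formula for the type I multiple Hahn polynomials with any number of weights. We prove it, together with uniqueness, using only Lagrange interpolation. We adjoin one more Hahn weight, with parameter $-\beta-N-1$, for which summation is an $N$-th finite difference. The type I linear form is a polynomial multiple of this single weight, so orthogonality becomes a count of degrees.

## 1. The theorem

Write $(a)_m=a(a+1)\cdots(a+m-1)$. Fix an integer $N\ge1$ and real numbers $\alpha_1,\dots,\alpha_p,\beta>-1$ with $\alpha_i-\alpha_k\notin\mathbb Z$ for $i\ne k$. Put

$$
W_t(x)=\frac{(t+1)_x\,(\beta+1)_{N-x}}{x!\,(N-x)!},\qquad x=0,\dots,N.
$$

The Hahn weights are $w_i=W_{\alpha_i}$. Let $n_1,\dots,n_p$ be nonnegative integers with sum $n$. The *type I polynomials* $Q^{(1)},\dots,Q^{(p)}$ are defined by $\deg Q^{(i)}<n_i$ (so $Q^{(i)}=0$ if $n_i=0$) and

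$$
\sum_{x=0}^N x^j\sum_{i=1}^p Q^{(i)}(x)\,w_i(x)=
\begin{cases}0,&0\le j\le n-2,\\ 1,&j=n-1.\end{cases}\tag{1}
$$

The function $\sum_iQ^{(i)}w_i$ is the *type I linear form*.

**Theorem** ([1, Theorem 2.1], where $n\le N$). *For $1\le n\le N+1$, problem (1) has a unique solution. For $n_i\ge1$ it is*

$$
Q^{(i)}(x)=C_i\;{}_{p+2}F_{p+1}\!\left[\begin{matrix}1-n_i,\ \ \alpha_i+\beta+n,\ \ \{\alpha_i-\alpha_k-n_k+1\}_{k\ne i},\ \ x+\alpha_i+1\\ \alpha_i+1,\ \ \{\alpha_i-\alpha_k+1\}_{k\ne i},\ \ \alpha_i+\beta+N+2\end{matrix};1\right],\tag{2}
$$

*where $k$ ranges over $1,\dots,p$ and*

$$
C_i=\frac{(-1)^{n-1}(N+1-n)!}{(n_i-1)!\,(\beta+1)_{n-1}\,(\alpha_i+\beta+n)_{N+2-n}}\cdot
\frac{\prod_{k=1}^p(\alpha_k+\beta+n)_{n_k}}{\prod_{k=1,\,k\ne i}^p(\alpha_k-\alpha_i)_{n_k}}.
$$

As usual, the series with upper parameters $a$ and lower parameters $b$ is $\sum_l\prod_a(a)_l\big/\bigl(l!\prod_b(b)_l\bigr)$. All our series are terminated by their first upper parameter. For $n=1$, the common factor $\alpha_i+\beta+1$ in $C_i$ is understood to be cancelled, leaving $C_i=N!/(\alpha_i+\beta+2)_N$.

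## 2. Previous proofs, and what is new

The multiple Hahn polynomials of type II are due to Arvesú, Coussement and Van Assche [2]. The type I polynomials were found for $p=2$ in [3], and for all $p$ in [1]. The paper [1] takes unique solvability from the theory of AT systems and proves (2) in two ways.

* The first proof [1, §2] computes the moments by the Chu–Vandermonde formula. It then establishes the resulting identities among ${}_{p+2}F_{p+1}$ series by two applications of a summation theorem of Karp and Prilepkina [4].
* The second proof [1, §3.3] represents the linear form as a contour integral containing an unknown polynomial. It computes the moments by Chu–Vandermonde and chooses a gamma factor that turns them into a polynomial basis. A lemma shows that the unknown polynomial is constant. Residue calculations then give the constant and (2).

The second is the simplest earlier proof I know. The later papers [5, 6] quote the formula from [1], and [7] applies the contour method to other systems.

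**What is new** is the proof in §3. Both earlier proofs compute the moments of the given weights and then make them cancel, order by order. We compute no moment of $w_1,\dots,w_p$. Instead we use one pointwise identity,

$$
A_1w_1+\dots+A_pw_p=-A_0w_0,
$$

whose right side is visibly orthogonal to polynomials of low degree. This removes both summation theorems, the integral representation, the lemma on the unknown polynomial, and the AT property.

Two ideas are borrowed. Treating the parameter $t$ as a variable, through the shift (4) below, comes from the contour method of [1]. Our polynomial $\Omega$ is implicit in the denominator of the integrand there. The weight $1/\omega'(x)$ on a finite set is familiar from the duality of discrete orthogonal polynomials; see Borodin [8].

## 3. The proof

If $\omega$ is a monic polynomial of degree $m+1$ with distinct zeros, and $\deg f\le m$, then

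$$
\sum_{\omega(a)=0}\frac{f(a)}{\omega'(a)}=\text{the coefficient of }z^m\text{ in }f(z).\tag{3}
$$

To see this, compare coefficients of $z^m$ in Lagrange's formula $f(z)=\sum_a\frac{f(a)}{\omega'(a)}\frac{\omega(z)}{z-a}$.

Also, splitting the product $(t+1)_{x+l}$ in two ways gives

$$
(x+t+1)_l\,W_t(x)=(t+1)_l\,W_{t+l}(x).\tag{4}
$$

### Step 1. Add a zeroth weight

Put

$$
\alpha_0=-\beta-N-1,\qquad w_0=W_{\alpha_0},\qquad d=N+1-n,\qquad n_0=d+1.
$$

Let $\Omega$ be the monic polynomial whose zeros are the $N+2$ points $\alpha_i+l$, for $0\le i\le p$ and $0\le l<n_i$:

$$
\Omega(t)=\prod_{k=0}^p(t-\alpha_k-n_k+1)_{n_k}
=(-1)^n\,(t+\beta+n)_{d+1}\prod_{k=1}^p(\alpha_k-t)_{n_k}.\tag{5}
$$

The added points are $-\beta-n,\,-\beta-n-1,\dots,\alpha_0$. All are less than $-1$, except possibly the first when $n=1$. So the zeros are distinct unless $n=n_i=1$ and $\alpha_i=-\beta-1$. In that one case, the fact that (2) satisfies (1) follows by continuity in $\beta$, so we exclude it in Steps 1–3.

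For $0\le i\le p$ define the polynomial

$$
A_i(x)=\sum_{l=0}^{n_i-1}\frac1{\Omega'(\alpha_i+l)}\,\frac{(x+\alpha_i+1)_l}{(\alpha_i+1)_l}.\tag{6}
$$

This makes sense for $i=0$ too, since $(\alpha_0+1)_l$ has only negative factors when $l\le N$.

Fix $x\in\{0,\dots,N\}$. Then $W_t(x)$ is a polynomial in $t$ of degree at most $N$, while $\Omega$ has degree $N+2$. By (4) and (3),

$$
\boxed{\ \sum_{i=0}^pA_i(x)\,w_i(x)=\sum_{\Omega(t)=0}\frac{W_t(x)}{\Omega'(t)}=0.\ }\tag{7}
$$

### Step 2. Count degrees

Reversing the order of the factors gives $(\beta+1)_{N-x}=(-1)^{N-x}(\alpha_0+1+x)_{N-x}$. Hence

$$
w_0(x)=\frac{(\alpha_0+1)_N}{(-1)^{N-x}\,x!\,(N-x)!}=\frac{(\alpha_0+1)_N}{\omega'(x)},
\qquad \omega(z)=z(z-1)\cdots(z-N).\tag{8}
$$

For $0\le j\le n-1$, the polynomial $x^jA_0(x)$ has degree $j+d\le N$. So (7), (8) and (3) give

$$
\sum_{x=0}^Nx^j\sum_{i=1}^pA_i(x)w_i(x)
=-(\alpha_0+1)_N\cdot\bigl(\text{coefficient of }x^N\text{ in }x^jA_0(x)\bigr).
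$$

For $j\le n-2$ the degree is less than $N$, and the result is zero. For $j=n-1$ only the term $l=d$ of $A_0$ contributes, and the result is

$$
\mu=-\frac{(\alpha_0+1)_N}{(\alpha_0+1)_d}\cdot\frac1{\Omega'(-\beta-n)}
=\frac{(\beta+1)_{n-1}}{d!\,\prod_{k=1}^p(\alpha_k+\beta+n)_{n_k}}\neq0 .
$$

Here the first quotient equals $(-1)^{n-1}(\beta+1)_{n-1}$, and $\Omega'(-\beta-n)$ is read from (5). Therefore $Q^{(i)}=A_i/\mu$ solves (1).

### Step 3. Read off the series

Let $i\ge1$ and $n_i\ge1$. By (5),

$$
\Omega'(\alpha_i)=(-1)^{n-1}(n_i-1)!\,(\alpha_i+\beta+n)_{d+1}\prod_{k=1,\,k\ne i}^p(\alpha_k-\alpha_i)_{n_k},
$$

so the term $l=0$ of $A_i/\mu$ is $C_i$. The first product in (5) also shows that

$$
\Omega(t+1)\prod_{k=0}^p(t-\alpha_k-n_k+1)=\Omega(t)\prod_{k=0}^p(t-\alpha_k+1).
$$

For $l<n_i$, differentiate this at $t=\alpha_i,\dots,\alpha_i+l-1$, where $\Omega(t)=\Omega(t+1)=0$. Multiplying the resulting ratios gives

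$$
\frac{\Omega'(\alpha_i)}{\Omega'(\alpha_i+l)}=\prod_{k=0}^p\frac{(\alpha_i-\alpha_k-n_k+1)_l}{(\alpha_i-\alpha_k+1)_l}.\tag{9}
$$

The factor $k=i$ is $(1-n_i)_l/l!$, and the factor $k=0$ is $(\alpha_i+\beta+n)_l/(\alpha_i+\beta+N+2)_l$. Substituting (9) into (6) shows that $A_i/\mu$ is (2), term by term.

### Step 4. Uniqueness

The left sides of (1) define a linear map from the $n$-dimensional space of tuples with $\deg Q^{(i)}<n_i$ to $\mathbb R^n$. For each $m=1,\dots,n$, choose a multi-index of sum $m$ that is componentwise at most $(n_1,\dots,n_p)$. The solution just found for that multi-index lies in our space, and its image begins with $m-1$ zeros followed by a $1$. These $n$ images span $\mathbb R^n$. The map is therefore onto, and hence one-to-one. ∎

**Example.** Take $N=2$, $\beta=0$, $(\alpha_1,\alpha_2)=(0,\frac12)$ and $n_1=n_2=1$. As vectors of values at $x=0,1,2$,

$$
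w_1=(1,1,1),\qquad w_2=(1,\tfrac32,\tfrac{15}8),\qquad w_0=(1,-2,1).
$$

Identity (7), divided by $\mu=\frac15$, reads

$$
-\tfrac53\,w_1+\tfrac87\,w_2=\bigl(\tfrac x2-\tfrac{11}{21}\bigr)w_0=\tfrac1{21}(-11,\,1,\,10).
$$

Its moments of orders $0$ and $1$ are $0$ and $1$, as required.

## 4. By-products

Nothing in this section is needed for the Theorem. It shows that the zeroth weight also gives a closed formula for the linear form, and the Hahn integral representations of [1]. Below, $k$ ranges over $1,\dots,p$.

### The linear form is a single series

Let $2\le n\le N+1$. By (7), the linear form equals $-A_0w_0/\mu$. Formula (9) holds for $i=0$ with the same proof; its denominators are nonzero because $\alpha_k+\beta+n>0$. By (5),

$$
\Omega'(\alpha_0)=(-1)^{N+1}d!\prod_k(\alpha_k+\beta+N+1)_{n_k}.
$$

Thus, for $x=0,\dots,N$,

$$
\begin{aligned}
\sum_{i=1}^pQ^{(i)}(x)w_i(x)={}&\frac{(-1)^{N-x}(\beta+n)_{N+1-n}}{x!\,(N-x)!}\prod_{k}\frac{(\alpha_k+\beta+n)_{n_k}}{(\alpha_k+\beta+N+1)_{n_k}}\\
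&\times{}_{p+2}F_{p+1}\!\left[\begin{matrix}n-N-1,\ \ x-\beta-N,\ \ \{-\alpha_k-\beta-N-n_k\}_k\\ -\beta-N,\ \ \{-\alpha_k-\beta-N\}_k\end{matrix};1\right].
\end{aligned}
$$

So the sum of $p$ series collapses to one. This formula is not in [1].

### The type I integral

Again let $2\le n\le N+1$. Let $\Sigma$ be an anticlockwise contour in $\operatorname{Re}t>-1$ enclosing once the points $\alpha_i+l$ with $i\ge1$ and $0\le l<n_i$. The corresponding terms of (7) are the residues of $W_t(x)/\Omega(t)$ inside $\Sigma$. Hence

$$
\sum_{i=1}^pQ^{(i)}(x)w_i(x)=\frac1\mu\int_\Sigma\frac{W_t(x)}{\Omega(t)}\,\frac{dt}{2\pi\mathrm i}.
$$

By (5), this is the type I integral of [1, §3.3.1], with the factor common to all the weights restored. For an anticlockwise contour the sign is $(-1)^n$, rather than the $(-1)^{n-1}$ printed in the July 2024 version of [1].

### Type II

Let $1\le n\le N$. The type II polynomial $B$ is monic of degree $n$ and satisfies $\sum_xx^lB(x)w_i(x)=0$ for $1\le i\le p$ and $0\le l<n_i$. It exists uniquely, since the matrix of these conditions is the transpose of the one in Step 4.

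As in [1, §3.3.2], consider the transform $M(t)=\sum_xB(x)W_t(x)$, a polynomial of degree at most $N$. By (4), it vanishes at the $n$ points $\alpha_i+l$ with $i\ge1$ and $0\le l<n_i$. By (4), (8) and (3), it also vanishes at $\alpha_0+l$ for $0\le l<N-n$, and it equals $(-1)^n(\beta+1)_n$ at $\alpha_0+N-n$. These $N+1$ points are distinct, so

$$
M(t)=\frac{(-1)^n(\beta+1)_n}{(N-n)!}\,(t+\beta+n+2)_{N-n}\prod_k\frac{(\alpha_k-t)_{n_k}}{(\alpha_k+\beta+n+1)_{n_k}}.
$$

Put $b(x)=B(x)(\beta+1)_{N-x}/(N-x)!$. By definition, $M(-1-l)=\sum_x(-1)^x\binom lxb(x)$. Binomial inversion gives, for $x=0,\dots,N$,

$$
b(x)=\sum_{l=0}^x(-1)^l\binom xlM(-1-l)=\int_{\mathcal C}M(s-1)\frac{x!}{(s)_{x+1}}\,\frac{ds}{2\pi\mathrm i},
$$

where $\mathcal C$ encloses $[-N,0]$ once anticlockwise. Inserting $M$ into the sum gives

$$
b(x)=\frac{(-1)^n(\beta+1)_N}{(N-n)!}\prod_k\frac{(\alpha_k+1)_{n_k}}{(\alpha_k+\beta+n+1)_{n_k}}\;
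{}_{p+2}F_{p+1}\!\left[\begin{matrix}-x,\ \ -\beta-n,\ \ \{\alpha_k+n_k+1\}_k\\ -\beta-N,\ \ \{\alpha_k+1\}_k\end{matrix};1\right].
$$

These are the type II integral and series of [1, §3.3.2].

## References

1. A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, M. Mañas, T. Wolfs, *Integral and hypergeometric representations for multiple orthogonal polynomials*, arXiv:2407.15001 (2024).
2. J. Arvesú, J. Coussement, W. Van Assche, *Some discrete multiple orthogonal polynomials*, J. Comput. Appl. Math. 153 (2003), 19–45.
3. A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, M. Mañas, *Hahn multiple orthogonal polynomials of type I: hypergeometric expressions*, J. Math. Anal. Appl. 528 (2023), 127471.
4. D. B. Karp, E. G. Prilepkina, *Extensions of Karlsson–Minton summation theorem and some consequences of the first Miller–Paris transformation*, arXiv:1806.03434 (2018).
5. A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, M. Mañas, T. Wolfs, *Classical discrete multiple orthogonal polynomials: hypergeometric and integral representations*, arXiv:2409.16254 (2024).
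6. M. Mañas, *An Askey-type confluence scheme for Hahn-like multiple orthogonality*, arXiv:2609.08048 (2026).
7. M. Mañas, *Hypergeometric mixed-type multiple orthogonal polynomials*, arXiv:2609.26110 (2026).
8. A. Borodin, *Duality of orthogonal polynomials on a finite set*, arXiv:math/0101125 (2001).
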